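\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title[Approximation on dendrites without hulls]
{Tangential approximation on arcs and dendrites in $\C^n$ without polynomial hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Gauthier and Zeron that a closed
connected subset of $\C^n$ of locally finite length, containing no simple
closed curve, is a set of tangential approximation by entire functions.
The analytic structure of polynomial hulls is replaced by an estimate for
one determinant.
\end{abstract}

\maketitle\noindent
{\bf AMS subject classification numbers.} Primary: 32E30. Secondary: 46J10.\\
{\bf Key words:} Tangential approximation, rectifiable curves, codimension.

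\section{Introduction}

Torsten Carleman \cite{C} discovered that entire functions approximate any
continuous function on the real line with an error which decays as fast as
one pleases. In several variables, Stephen Scheinberg \cite{Sc} obtained the
same conclusion for $\R^n\subset\C^n$, and Herbert Alexander \cite{Al1} for
piecewise smooth arcs going to infinity. Paul Gauthier and Eduardo Zeron
\cite[Theorem 2 of the extended version]{GZ} proved it for every closed
connected set of locally finite length without simple closed curves. Their
result is Theorem 2 below, and the purpose of this note is to give it a
simpler proof.

The proof in \cite{GZ} rests on the Alexander-Stolzenberg theorem, which
provides analytic structure in polynomial hulls. It goes on to control the
hulls by the argument principle on analytic varieties, and ends with the
Oka-Weil theorem. We use none of these, nor any lemma of \cite{GZ}. Instead,
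we study the codimension of the ideal generated by an affine function $f$ in
the uniform closure of the polynomials. Finite length makes this codimension
finite, and a logarithm of $f$ makes it divisible by every positive integer.
Hence it is zero, so $1/f$ is a limit of polynomials, and the rest follows
from the Stone-Weierstrass theorem and Carleman's induction. The deepest
function theory needed is the Riesz uniqueness theorem in one variable.

Length and area mean Hausdorff measure of dimension $1$ and $2$. A set has
locally finite length if each of its points has a relative neighbourhood of
finite length; its compact subsets then have finite length. A continuum is a
compact connected set. By a \textit{Lipschitz curve} we mean the image of a
Lipschitz map $[0,1]\to\C^n$, which need not be injective. Balls are closed
and may have radius zero, and an \textit{affine function} is a holomorphic
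polynomial of degree at most one. For a compact set $Z$, we write $P(Z)$ for
the closure of the polynomials in the algebra $\mathcal{C}(Z)$ of continuous
functions. Finally, $\check{H}^1$ is \v{C}ech cohomology with integer
coefficients. For $X\subset\C^n$, the group $\check{H}^1(X)$ vanishes exactly
when every zero-free continuous function on $X$ has a continuous logarithm.

\section{A substitute for the Alexander-Stolzenberg theorem}

Approximation on curves in $\C^n$ was developed by John Wermer \cite{W},
Errett Bishop \cite{B} and Gabriel Stolzenberg \cite{S}, and was carried to
continua of finite length by Alexander \cite{Al2}; see \cite{Gam} and
\cite{St} for accounts. Even for smooth arcs, Jean-Pierre Rosay \cite{R}
remarked in 2006 that polynomial convexity had no easy proof. The following
statement is all that we need from this theory, and we prove it directly.

\begin{theorem}
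Let $B\subset D$ be balls in $\C^n$, let $Y$ be a Lipschitz curve, and set
$Z=B\cup Y$. Suppose that every affine function without zeros on $D\cup Y$
has a continuous logarithm on $Z$. Then $P(Z)$ contains every continuous
function on $Z$ which vanishes on $Z\cap D$.
\end{theorem}

Several ideas in the proof are borrowed. Following Cauchy transforms of
annihilating measures from one plane domain to the next goes back to Wermer.
Crossing a set of finite length along many vertical lines, and then applying
boundary uniqueness, is Alexander's method \cite{Al2}. Determinants of Cauchy
transforms occur, through Hadamard's rationality criterion, in the work of
Harvey and Lawson \cite{HL}. Counting zeros by a codimension is a familiar
device for uniform algebras and Toeplitz operators. What we have not found
elsewhere is the determinant estimate in Lemma 2 and its combination with the
divisibility argument.

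Throughout this section $Z=B\cup Y$ and $A=P(Z)$. If $a\in A$ has no zeros
on $Z$, multiplication by $a$ is bounded below, so $aA$ is closed. Put
$$d(a)=\dim A/aA\in\{0,1,2,\ldots,\infty\}.$$
Clearly $d(a)=0$ if and only if $1/a\in A$. Since $aA/abA\cong A/bA$, we have
\begin{equation}\label{add}
d(ab)=d(a)+d(b).
\end{equation}
Among the bounded operators on a Banach space which are bounded below, the
codimension of the range, finite or not, is locally constant in the operator
norm. This is the stability of the index \cite[Theorem IV.5.17]{K}. Thus $d$
is locally constant. Moving along the segment from $b$ to $a$, we obtain for
$a,b\in A$:
\begin{equation}\label{rouche}
|a-b|<|b|\mbox{ on }Z\quad\Longrightarrow\quad d(a)=d(b).
\end{equation}

We shall also use the Riesz uniqueness theorem \cite[Theorem 10.3]{D}: a
bounded holomorphic function on a Jordan domain with rectifiable boundary has
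nontangential limits almost everywhere with respect to length, and these are
almost everywhere non-zero unless the function vanishes identically.
Privalov's classical construction puts it in the form we need. For
$\zeta\in\C$ and a positive integer $k$, consider the open triangle
$$T(\zeta,k)=\{\zeta+x+iy:\ k|x|<y<1/k\}.$$

\begin{lemma}
Let $\Phi$ be holomorphic on a connected open set $\Omega\subset\C$, and let
$E\subset\C\setminus\Omega$ be a set whose projection on the real axis has
positive outer measure. Suppose that for each $\zeta\in E$ there is a $k$ such
that $T(\zeta,k)\subset\Omega$ and $|\Phi(\lambda)|\le k|\lambda-\zeta|$ on
$T(\zeta,k)$. Then $\Phi\equiv0$.
\end{lemma}

\begin{proof}
By countable subadditivity, we may assume that one $k$ serves for all of $E$,
and that $E$ lies in a square $(a,a+\eta)\times(b,b+\eta)$ with
$(k+1)\eta<1/k$. The Lipschitz function
$h(x)=\inf_{\zeta\in E}(\Im\zeta+k|x-\Re\zeta|)$ satisfies $b\le h<b+1/k$ on
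$[a,a+\eta]$, so
$$G=\{x+iy:\ a<x<a+\eta,\ h(x)<y<b+1/k\}$$
is a Jordan domain with rectifiable boundary. It is covered by the triangles
$T(\zeta,k)$, so $G\subset\Omega$ and $|\Phi|\le2$ on $G$. Each $\zeta\in E$
satisfies $h(\Re\zeta)\le\Im\zeta$ and is not in $G$; hence it lies on the
graph of $h$. Now $\Phi$ tends to zero as we descend vertically to $\zeta$,
and this approach is nontangential wherever $h$ is differentiable. By the
Riesz theorem, $\Phi$ vanishes on $G$ and therefore on $\Omega$.
\end{proof}

The next lemma is the heart of the matter. It requires no topological
hypothesis.

\begin{lemma}
If $f$ is an affine function without zeros on $Z$, then $d(f)<\infty$.
\end{lemma}

\begin{proof}
The set $f(B)$ is compact and convex and omits $0$. After multiplying $f$ by
a constant, we may assume that $\Re f<-1$ on $B$. For $\lambda\notin f(Z)$,
write $d_\lambda=d(f-\lambda)$. This number is constant on each component of
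$\C\setminus f(Z)$ and is zero for large $|\lambda|$. Suppose that
$d_0=\infty$. Then $d_t=\infty$ for all $t$ in some real open interval
$I\subset(-\frac12,\frac12)$ disjoint from $f(Z)$.

\smallskip
\textit{Step 1: the crossing points.}
Let $\gamma:[0,1]\to Y$ be Lipschitz and onto, and put
$x=\Re f\circ\gamma$. A real Lipschitz function maps the set where its
derivative is zero or undefined to a null set. So, for almost every $t\in I$,
the function $x$ has a non-zero derivative at each point of $x^{-1}(t)$.
Take such a $t$, and let
$$S=\{z\in Z:\Re f(z)=t\}=\gamma(x^{-1}(t)).$$
The compact set $x^{-1}(t)$ is discrete, so it and $S$ are finite. They are
non-empty because $d_\lambda$ is not constant on the line $\Re\lambda=t$.
Moreover, $\dist(s,x^{-1}(t))\le C|x(s)-t|$ on $[0,1]$: near $x^{-1}(t)$
because the derivative is non-zero, and elsewhere by compactness. Since
$\gamma$ is Lipschitz and $|\Re f-t|>\frac12$ on $B$, it follows that
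\begin{equation}\label{trans}
\dist(z,S)\le C\,|\Re f(z)-t|\qquad(z\in Z).
\end{equation}

The line $\Re\lambda=t$ meets $f(Z)$ in the finite set $f(S)$. Descending
this line from $t$, we find a point $\zeta\in f(S)$ such that $d_\lambda$ is
infinite just above $\zeta$ and has a finite value $e$ just below $\zeta$.
Let $\Omega$ be the component of $\C\setminus f(Z)$ containing the points
just above $\zeta$, and let $N=e+(n+1)\#S$. There are only countably many
possible pairs $(\Omega,N)$, so one of them occurs for a set of $t$ of
positive outer measure. We fix this pair and denote by $E$ the set of the
corresponding points $\zeta$.

\smallskip
\textit{Step 2: the determinant.}
Fix $\lambda_0\in\Omega$. The polynomials have dense image in the
infinite-dimensional space $A/(f-\lambda_0)A$, so some space $V$ of
polynomials, of dimension $2N+1$, maps injectively into it. By the
Hahn-Banach theorem, there is a $\C^{2N+1}$-valued measure $\sigma$ on $Z$
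which annihilates $(f-\lambda_0)A$ and for which $g\mapsto\int g\,d\sigma$ is
an isomorphism $V\to\C^{2N+1}$. For $\lambda\notin f(Z)$, define the linear
map
$$F(\lambda):V\to\C^{2N+1},\qquad
F(\lambda)g=\int g\,\frac{f-\lambda_0}{f-\lambda}\,d\sigma .$$
By the choice of $\sigma$,
\begin{equation}\label{kernel}
F(\lambda)g=0\quad\mbox{whenever }g|_Z\in(f-\lambda)A.
\end{equation}
Choose a basis of $V$ and declare it orthonormal. The function $\Phi=\det F$
is holomorphic on $\Omega$, and $\Phi(\lambda_0)\ne0$. We shall obtain a
contradiction by checking the hypothesis of Lemma 1.

\smallskip
\textit{Step 3: the estimate.}
Fix $\zeta\in E$, with its $t$, $S$ and $e$. Constants may depend on
$\zeta$, $V$ and $\sigma$, but not on the variables $z$, $\lambda$ and $g$.
By (\ref{trans}), every $w\in f(Z)$ satisfies
$\dist(w,f(S))\le C|\Re w-t|$. So the part of $f(Z)$ near $\zeta$ lies in
the horizontal double sector $|w-\zeta|\le C|\Re(w-\zeta)|$. For large $k$,
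the triangle $T(\zeta,k)$ and its reflection through $\zeta$ are small and
make a positive angle with this sector. Hence there is a $c>0$ such that,
for $\lambda$ in either triangle,
\begin{equation}\label{cone}
|f(z)-\lambda|\ge c\,\bigl(|f(z)-\zeta|+|\lambda-\zeta|\bigr)\qquad(z\in Z).
\end{equation}
In particular, both triangles miss $f(Z)$. The upper one therefore lies in
$\Omega$, and $d_\lambda=e$ on the lower one.

Let $\lambda\in T(\zeta,k)$, $\lambda'=2\zeta-\lambda$ and
$\delta=|\lambda-\zeta|$. By (\ref{cone}), every unit vector $g\in V$
satisfies
\begin{equation}\label{large}
|F(\lambda)g|\le C/\delta .
\end{equation}
Let $W$ be the space of those $g\in V$ which belong to $(f-\lambda')A$ and
vanish, together with their $n$ first derivatives, at each point of $S$.
These are at most $e+(n+1)\#S=N$ linear conditions, so $\dim W\ge N+1$. For a
unit vector $g\in W$, Taylor's formula, (\ref{trans}) and (\ref{cone}) give
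$$|g(z)|\le C\dist(z,S)^2\le C|f(z)-\zeta|^2
\le C|f(z)-\lambda|\,|f(z)-\lambda'|\qquad(z\in Z).$$
Since $F(\lambda')g=0$ by (\ref{kernel}), we conclude that
\begin{equation}\label{small}
|F(\lambda)g|=|F(\lambda)g-F(\lambda')g|
=\left|(\lambda-\lambda')\int
\frac{g\,(f-\lambda_0)}{(f-\lambda)(f-\lambda')}\,d\sigma\right|\le C\delta .
\end{equation}
Take an orthonormal basis of $V$ whose first $N+1$ vectors lie in $W$. By
Hadamard's inequality, (\ref{small}) and (\ref{large}),
$$|\Phi(\lambda)|\le(C\delta)^{N+1}(C/\delta)^{N}=C^{2N+1}|\lambda-\zeta|.$$
After increasing $k$, this is the hypothesis of Lemma 1. So $\Phi\equiv0$ on
$\Omega$, which contradicts $\Phi(\lambda_0)\ne0$.
\end{proof}

The last lemma is the argument of Hartogs and Rosenthal \cite{HR}, used here
much as Stolzenberg \cite{S} used it for rational approximation.

\begin{lemma}
Let $D$ be any ball containing $B$, and let $\mathcal{R}$ be a closed
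subalgebra of $\mathcal{C}(Z)$ which contains $1/f$ for every affine function
$f$ without zeros on $D\cup Y$. Then $\mathcal{R}$ contains every continuous
function on $Z$ which vanishes on $Z\cap D$.
\end{lemma}

\begin{proof}
Let $\ell$ be a complex linear form, and let $\varphi$ be a real smooth
function with compact support in $\C\setminus\ell(D)$. Since $\ell(Y)$ has
zero area, $1/(\ell-\lambda)\in\mathcal{R}$ for almost every $\lambda$ in the
support of $\varphi$. If a measure $\mu$ on $Z$ annihilates $\mathcal{R}$,
the Cauchy-Green formula and Fubini's theorem give
$$\int\varphi\circ\ell\,d\mu=\frac1\pi\int_{\C}
\frac{\partial\varphi}{\partial\bar\lambda}(\lambda)
\left(\int\frac{d\mu}{\ell-\lambda}\right)d\,\mathrm{area}(\lambda)=0.$$
Thus $\varphi\circ\ell\in\mathcal{R}$. These real functions vanish on $D$.
Given $p\notin D$ and $q\ne p$, there is an $\ell$ with
$\ell(p)\notin\ell(D)$; after a small perturbation also
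$\ell(p)\ne\ell(q)$, and we may choose $\varphi$ with $\varphi(\ell(p))=1$
and $\varphi(\ell(q))=0$. The Stone-Weierstrass theorem for the locally
compact space $Z\setminus D$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\mathcal{R}$ be the closure in $\mathcal{C}(Z)$ of the quotients $a/b$,
where $a,b\in A$, the function $b$ has no zeros on $Z$, and $d(b)<\infty$. By
(\ref{add}), $\mathcal{R}$ is an algebra containing $A$. By Lemma 2, and by
Lemma 3 applied to the ball $B$ itself, $\mathcal{R}$ contains every
continuous function which vanishes on $B$. A measure annihilating
$\mathcal{R}$ is therefore carried by $B$, and it annihilates the
polynomials. Hence $\mathcal{R}$ contains every $w\in\mathcal{C}(Z)$ with
$w|_B\in P(B)$.

Let $f$ be an affine function without zeros on $D\cup Y$, and let $h$ be a
continuous logarithm of $f$ on $Z$. By Lemma 2, we can choose an integer
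$m>d(f)$. On $B$, the $m$-th root $w=\exp(h/m)$ is the sum of a uniformly
convergent power series in $f-f(z_0)$, where $z_0$ is the centre of $B$,
because the disc $f(B)$ omits $0$. So $w\in\mathcal{R}$, and there is a
quotient $a/b$ as above with $|(a/b)^m-f|<|f|$ on $Z$; that is,
$$|a^m-fb^m|<|fb^m|.$$
In particular $a$ has no zeros on $Z$, and (\ref{add}) and (\ref{rouche})
yield
$$m\,d(a)=d(f)+m\,d(b)<\infty .$$
Thus $m$ divides $d(f)$, which forces $d(f)=0$ and $1/f\in A$. Now apply
Lemma 3 to the algebra $A$ and the ball $D$.
\end{proof}

Taking for $B=D$ a point of $Y$, we recover Alexander's theorem \cite{Al2}
that $P(Y)=\mathcal{C}(Y)$ for every compact rectifiable arc $Y$. In general
the second ball is needed, even when $Y$ is an arc.

\begin{example}
Let $B$ be the unit disc in $\C$ and $Y=\{z:|z-1|=1,\ |z|\ge1\}$. A function
in $P(B\cup Y)$ which vanishes on $B$ vanishes identically.
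\end{example}

Indeed, by the maximum principle such a function extends continuously to the
disc $|z-1|\le1$ and holomorphically to its interior, and the extension
vanishes where this disc overlaps $B$.

\section{Passing to unbounded sets}

A closed set $\Gamma\subset\C^n$ is a \textit{set of tangential approximation
by entire functions} if, whenever $u,\epsilon\in\mathcal{C}(\Gamma)$ and
$\epsilon>0$, some entire function $g$ satisfies $|u-g|<\epsilon$ on
$\Gamma$. Write $B_r$ for the ball of radius $r\ge0$ about the origin. The
following is Carleman's induction, variants of which appear in \cite{Al1}
and \cite{GZ}.

\begin{proposition}
Let $\Gamma\subset\C^n$ be closed, with $0\in\Gamma$. Suppose that there are
radii $\rho(r)\ge r$, for $r\ge0$, with $\rho(0)=0$ and the following
property: each continuous function on $\C^n$ which vanishes on $B_{\rho(r)}$
is a uniform limit of polynomials on $B_r\cup(\Gamma\cap B_R)$, for every
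$R$. Then $\Gamma$ is a set of tangential approximation by entire functions.
\end{proposition}

\begin{proof}
Given $u$ and $\epsilon$, extend $u$ continuously to $\C^n$. Put $r_0=0$,
$r_{k+1}=\rho(r_k)+1$ and $\Gamma_k=\Gamma\cap B_{r_k}$. We construct
polynomials $p_k$ such that
\begin{equation}\label{ind}
|u-p_k|<(1-2^{-k-1})\,\epsilon\quad\mbox{on }\Gamma_{k+2}.
\end{equation}
The hypothesis with $r=0$, applied to $u-u(0)$, provides $p_0$. Given $p_k$,
choose a continuous function $\chi:\C^n\to[0,1]$ equal to $0$ on
$B_{r_{k+1}}$ and to $1$ outside $B_{r_{k+2}}$. The hypothesis with $r=r_k$
provides a polynomial $q_k$ such that
$$|q_k|<2^{-k}\ \mbox{ on }B_{r_k},\qquad
|\chi(u-p_k)-q_k|<2^{-k-2}\epsilon\ \mbox{ on }\Gamma_{k+3}.$$
Set $p_{k+1}=p_k+q_k$. On $\Gamma_{k+3}$ we have
$$|u-p_{k+1}|<(1-\chi)|u-p_k|+2^{-k-2}\epsilon\le(1-2^{-k-2})\,\epsilon,$$
which is (\ref{ind}) for $k+1$. The $p_k$ converge uniformly on compact sets
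to an entire function $g$ with $|u-g|\le\epsilon$ on $\Gamma$. Starting from
$\epsilon/2$ makes the inequality strict.
\end{proof}

We come to the main result. Its topological hypothesis is stated in two forms
in \cite{GZ}, and either one may be assumed.

\begin{theorem}[Gauthier-Zeron]
Let $\Gamma\subset\C^n$ be closed, connected and of locally finite length.
If $\check{H}^1(\Gamma)=0$, or if $\Gamma$ contains no simple closed curve,
then $\Gamma$ is a set of tangential approximation by entire functions.
\end{theorem}

Two classical facts about continua enter the proof. Every continuum of finite
length is a Lipschitz curve (Wa\.zewski; see \cite[Theorem 4.4]{AO}). Every
dendrite, that is, every locally connected continuum without simple closed
curves, is an absolute retract and hence contractible \cite[\S53]{Ku}.

\begin{lemma}
Let $\Gamma$ be as in Theorem 2.
\begin{description}
\item[A] Every compact set $K\subset\Gamma$ lies in a Lipschitz curve
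$Y\subset\Gamma$.
\item[B] An affine function $f$ without zeros on a Lipschitz curve
$Y\subset\Gamma$ has a continuous logarithm on $Y$.
\end{description}
\end{lemma}

\begin{proof}
For \textbf{A}, it suffices to enclose $K$ in a subcontinuum of $\Gamma$, so
we may assume that $\Gamma$ is not compact. Given $p\in\Gamma$, let
$Q=\{z\in\Gamma:|z-p|\le2\}$. Every component of $Q$ reaches the sphere
$|z-p|=2$. Otherwise it would lie in an open and closed subset of $Q$ missing
the sphere, and this would be a non-empty compact open subset of $\Gamma$.
The components which come within distance $1$ of $p$ thus have length at
least $1$, so they are finite in number. They are closed, and consequently
the one through $p$ is a neighbourhood of $p$ in $\Gamma$. Since $\Gamma$ is
connected, any two of its points are joined by a finite chain of such
continua. Cover $K$ by finitely many of them and join these by chains.

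For \textbf{B}, suppose first that $\Gamma$ contains no simple closed curve.
Being a continuous image of $[0,1]$, the continuum $Y$ is locally connected.
It is therefore a dendrite, hence contractible, and the logarithm exists.
Suppose next that $\check{H}^1(\Gamma)=0$. Since $f(\Gamma)$ has zero area,
there is a $\lambda\notin f(\Gamma)$ with $|\lambda|<\min_Y|f|$. Then
$f-\lambda$ has a continuous logarithm on $\Gamma$, and $(f-\lambda)/f$ has
one on $Y$, where its real part is positive.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We may assume that $0\in\Gamma$, and we verify the hypothesis of
Proposition 1. Given $r\ge0$, choose a Lipschitz curve $Y_0\subset\Gamma$
containing $\Gamma\cap B_r$, and a radius $\rho=\rho(r)\ge r$ with
$Y_0\subset B_\rho$. For $r=0$, take $Y_0=\{0\}$ and $\rho=0$. Given $R$,
choose a Lipschitz curve $Y\subset\Gamma$ containing
$Y_0\cup(\Gamma\cap B_R)$.

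Let $f$ be an affine function without zeros on $B_\rho\cup Y$. It has a
continuous logarithm on the ball $B_\rho$, and another on $Y$ by Lemma 4. On
the connected set $Y_0$ the two differ by a constant in $2\pi i\mathbb{Z}$,
so we can make them agree there. Since $B_r\cap Y\subset Y_0$, they define a
continuous logarithm of $f$ on $B_r\cup Y$. By Theorem 1, with $B=B_r$ and
$D=B_\rho$, each continuous function on $\C^n$ which vanishes on $B_\rho$ is
a uniform limit of polynomials on $B_r\cup Y$, and this set contains
$B_r\cup(\Gamma\cap B_R)$.
\end{proof}

In particular, Theorem 2 applies to every locally rectifiable arc going to
infinity. We close by noting that the argument does not reprove the
analyticity of hulls in the Alexander-Stolzenberg theorem. It shows that this
part of the theory is unnecessary for Theorem 2.

\end{document}
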